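\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{On six-vertex Hamiltonians and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker and Schultz realized the rows of two free-fermionic six-vertex models
as operators on Fock space. They showed that a product of $n$ such operators
yields a Schur polynomial times a deformed Weyl denominator. We give a short
proof of their results, for both Hamiltonians and with an independent
deformation parameter in each row. One partial fraction expansion writes the
relevant matrix as a triangular matrix times $(x_i^{\lambda_j})$, and the
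deformed denominator is read off the diagonal.
\end{abstract}

\maketitle

\section{Overview}

In the work of the Kyoto school \cite{JM}, Schur polynomials are matrix
coefficients of a time evolution on fermionic Fock space. Brubaker and Schultz
\cite{BS} deformed this evolution and removed one particle at each step. Their
two main theorems, restated below as Theorems~\ref{one} and~\ref{two}, evaluate
one step and $n$ steps of the resulting process. One step gives the weight of a
row of ice. After $n$ steps one finds a Schur polynomial times a product of
linear factors, as in Tokuyama's formula \cite{Tok}.

The factorization is the harder result. Its proof in \cite{BS} evaluates a sum
over $S_n$ by divisibility and degree arguments, and then applies Cauchy's
determinant and Pieri's rule. Hardt \cite{Har} later matched general
free-fermionic weights with Hamiltonians by Wick's theorem, and deduced the
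factorization of the partition function from the Berele--Regev factorization of
supersymmetric Schur functions \cite{BR}. The one-step result was extended to
quantum Fock space in \cite{BBBG}.

One can also reach Theorem~\ref{two} by combining Theorem~\ref{one} with a proof
of the multiparameter Tokuyama formula. There are proofs by the Yang--Baxter
equation \cite{BBF}, by the algebraic Bethe ansatz \cite{ABPW}, by bijection
\cite{HK07}, and by lattice paths \cite{Oka,HK15}. The last is closest to ours.
Hamel and King \cite[Section~3]{HK15}, following Okada, obtain a determinant
which, when their factorial parameters vanish, agrees with the one in
Lemma~\ref{pf} up to elementary row operations. They extract the linear factors
through $\binom n2$ row subtractions, governed by a recurrence for the entries.
They then identify what remains by a flagged Jacobi--Trudi identity, which has
its own proof. Several of these papers treat more general weights than we do.

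Our observation is that this determinant can be evaluated in one step. Each row
consists of Taylor coefficients of a rational function having one more pole than
the function in the row before. Partial fractions therefore factor the matrix as
a triangular matrix times $(x_i^{\lambda_j})$. The second factor gives the
numerator in the definition of the Schur polynomial. The diagonal of the first
gives both the Weyl denominator and its deformation. So the proof needs no
identity for symmetric functions, no lattice paths and no Yang--Baxter equation,
and it does not use Theorem~\ref{one}. That theorem in turn comes from a single
row subtraction and induction. The two Hamiltonians are treated together.

The passage from operators to determinants (Proposition~\ref{wick}) is the
standard combination of time evolution and Wick's theorem, as in \cite{ZJ}, the
appendix of \cite{BS}, and \cite{Har}. We include its proof. Relating complete
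symmetric functions to $(x_i^{\lambda_j})$ by a matrix product is also a
classical idea, familiar from the proof of the Jacobi--Trudi identity in
\cite[I.3]{Mac}. None of the results cited above is used in the proofs.

\section{Preliminaries and statement of results}

\subsection{Fock space}

To have integer indices, write $a_m=\psi_{m-1/2}$ and $a_m^*=\psi^*_{m-1/2}$ for
the annihilation and creation operators of \cite{BS}. For $m,p\in\mathbb Z$,
\[
[a_m,a_p]_+=[a_m^*,a_p^*]_+=0,\qquad [a_m,a_p^*]_+=\delta_{m,p}.
\]
In the vacuum $\ket\ell$ the occupied sites are the $m\le\ell$. Thus
$\langle\ell|\ell\rangle=1$ and
\[
a_m\ket\ell=0,\quad \bra\ell a_m^*=0\quad(m>\ell),\qquad\quad
a_m^*\ket\ell=0,\quad \bra\ell a_m=0\quad(m\le\ell).
\]
We need only $\ell=0$ and $\ell=-1$, which are related by $a_0\ket0=\ket{-1}$
and $\bra{-1}a_0=\bra0$.

A \emph{strict partition} is a sequence of integers
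$\lambda=(\lambda_1>\dots>\lambda_n>0)$, and $|\lambda|$ is the sum of its
parts. Put
\[
a_\lambda^*=a^*_{\lambda_1}\cdots a^*_{\lambda_n},\qquad
\ket\lambda=a_\lambda^*\ket0,\qquad
\bra\lambda=\bra0a_{\lambda_n}\cdots a_{\lambda_1}.
\]
In particular
\begin{equation}\label{shift}
\bra\emptyset=\bra0=\bra{-1}a_0,\qquad
a_0\ket\lambda=(-1)^na_\lambda^*\ket{-1}.
\end{equation}
For $\ell\in\{0,-1\}$ and any integers $p_1,\dots,p_n$,
\begin{equation}\label{orth}
\bra\ell a_{p_n}\cdots a_{p_1}\,a_\lambda^*\ket\ell
=\det(\delta_{p_i,\lambda_j}).
\end{equation}
Indeed, if some $\lambda_j$ is missing from the $p_i$, then $a^*_{\lambda_j}$
anticommutes to the left and kills $\bra\ell$. Otherwise the $p_i$ are a
permutation of the $\lambda_j$, and both sides equal its sign. All our
determinants are $n\times n$, with row index $i$ and column index $j$.

For $q\ne0$ let $J_q=\sum_m a^*_{m-q}a_m$. The relations above give, term by
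term,
\begin{equation}\label{current}
a_mJ_q-J_qa_m=a_{m+q},\qquad\text{and}\qquad
J_q\ket\ell=0,\quad\bra\ell J_{-q}=0\quad\text{for }q>0.
\end{equation}

\subsection{The Hamiltonians and their bra-kets}

The Hamiltonians of \cite{BS} are
\[
\phi_\pm(x;t)=\sum_{q\ge1}\frac{1-(-t)^q}{q}\,x^{\pm q}J_{\pm q}.
\]
Their exponentials are formal power series in $x^{\pm1}$ whose coefficients are
polynomials in $t$ and the $J_{\pm q}$.

Let $\lambda$ and $\mu$ be strict partitions with $n$ and $n-1$ parts. We say
that $\mu$ \emph{interleaves} $\lambda$ if
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for $1\le i\le n-1$. Let $l$, $r$ and $s$
count the indices $i$ with $\mu_i=\lambda_i$, with $\mu_i=\lambda_{i+1}$, and
with $\mu_i<\lambda_i$, respectively.

\begin{theorem}[{\cite[Theorem 1]{BS}}]\label{one}
Let $k>\lambda_1$. If $\mu$ interleaves $\lambda$, then
\begin{align*}
\bra\mu e^{\phi_+(x;t)}\psi_{-1/2}\ket\lambda
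&=(-1)^n\,t^{r}(1+t)^{s-r+1}x^{|\lambda|-|\mu|},\\
\bra\mu\psi_{k-1/2}\,e^{\phi_-(x;t)}\ket\lambda
&=t^{l}(1+t)^{s-r+1}x^{|\lambda|-|\mu|-k}.
\end{align*}
If it does not, both bra-kets vanish.
\end{theorem}

With $\rho=(n,\dots,2,1)$, the Schur polynomial
$s_{\lambda-\rho}=s_{\lambda-\rho}(x_1,\dots,x_n)$ is defined by
\begin{equation}\label{schur}
\det\bigl(x_i^{\lambda_j}\bigr)
=x_1\cdots x_n\prod_{i<j}(x_i-x_j)\cdot s_{\lambda-\rho}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{BS}}]\label{two}
For a strict partition $\lambda$ with $n$ parts, let
\begin{align*}
Z_+&=\bra\emptyset\,e^{\phi_+(x_1;t_1)}\psi_{-1/2}\cdots
e^{\phi_+(x_n;t_n)}\psi_{-1/2}\,\ket\lambda,\\
Z_-&=\bra\emptyset\,\psi_{\lambda_1+1/2}\,e^{\phi_-(x_n;t_n)}\cdots
\psi_{\lambda_1+1/2}\,e^{\phi_-(x_1;t_1)}\,\ket\lambda.
\end{align*}
Then
\begin{align*}
Z_+&=\prod_{i=1}^n(-1)^ix_i(1+t_i)\prod_{i<j}(x_i+t_jx_j)\cdot s_{\lambda-\rho},\\
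Z_-&=\prod_{i=1}^nx_i^{-\lambda_1}(1+t_i)\prod_{i<j}(x_i+t_ix_j)\cdot s_{\lambda-\rho}.
\end{align*}
\end{theorem}

The proofs are in Section~\ref{proofs}, which can be read immediately. The two
sections before it contain an example and a corollary.

\section{An example with two free fermions}

The case $n=2$ shows how the factorization comes from the exclusion principle.
Write $E_i=e^{\phi_+(x_i;t_i)}$ and $A(x)=\sum_{m\ge1}x^ma_m$. By \eqref{shift},
$Z_+=\bra{-1}a_0E_1a_0E_2a_0\ket\lambda$. Moving the exponentials to the left,
as in Section~\ref{proofs}, gives
\[
a_0E_1a_0E_2a_0
=E_1E_2\,\bigl(a_0+cA(x_1)+c'A(x_2)\bigr)\bigl(a_0+(1+t_2)A(x_2)\bigr)\,a_0,
\]
where $c=(1+t_1)(x_1+t_2x_2)/(x_1-x_2)$ and $c'$ is another scalar. The
operators $a_0$, $A(x_1)$, $A(x_2)$ anticommute and square to zero. So only the
term $c(1+t_2)E_1E_2A(x_1)A(x_2)a_0$ survives, and $c'$ never has to be
computed. This leaves
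\[
Z_+=-(1+t_1)(1+t_2)(x_1+t_2x_2)\,
\frac{x_1^{\lambda_1}x_2^{\lambda_2}-x_1^{\lambda_2}x_2^{\lambda_1}}{x_1-x_2}.
\]

\section{A connection to Tokuyama's formula}

A strict Gelfand--Tsetlin pattern with top row $\lambda$ is a chain of strict
partitions $\lambda=\lambda^{(n)},\dots,\lambda^{(1)},\lambda^{(0)}=\emptyset$,
each interleaving the one before. Let $l_i,r_i,s_i$ be the statistics of the
pair $\lambda^{(i)},\lambda^{(i-1)}$. Put
$e_i=|\lambda^{(i)}|-|\lambda^{(i-1)}|-1$ and $i'=n+1-i$. The two sums below are
the partition functions of $\Delta$ ice and $\Gamma$ ice; see \cite{BBF} and
\cite[Section~4]{BS}.

\begin{corollary}
Summing over strict patterns with top row $\lambda$,
\begin{align*}
\sum\prod_{i=1}^nt_i^{r_i}(1+t_i)^{s_i-r_i}x_i^{e_i}
&=\prod_{i<j}(x_i+t_jx_j)\cdot s_{\lambda-\rho},\\
\sum\prod_{i=1}^nt_{i'}^{l_i}(1+t_{i'})^{s_i-r_i}x_{i'}^{e_i}
&=\prod_{i<j}(x_i+t_ix_j)\cdot s_{\lambda-\rho}.
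\end{align*}
\end{corollary}

\begin{proof}
Let $\nu$ be strict with $i$ parts. For $q>0$ the operator $J_q$ lowers the
index of one creation operator. Hence $e^{\phi_+}a_0\ket\nu$ is a combination of
states $a^*_{p_1}\cdots a^*_{p_i}\ket{-1}$ with $p_1>\dots>p_i\ge0$. Those with
$p_i>0$ are killed by the next $a_0$ or by $\bra\emptyset$, and the rest are the
states $\ket\mu$ with $\mu$ strict. Likewise $J_{-q}$ acts on a bra by lowering
the index of one annihilation operator, so $\bra\mu a_ke^{\phi_-}$ is a
combination of bras $\bra\nu$ with $\nu$ strict. Thus $Z_\pm$ is a sum, over
chains of strict partitions, of products of one-step bra-kets. Evaluate these by
Theorem~\ref{one}, starting from the right, and compare with Theorem~\ref{two}.
\end{proof}

\section{Proofs of Theorems \ref{one} and \ref{two}}\label{proofs}

Fix a sign $\pm$, and set
\[
u_i=x_i^{\pm1},\qquad E_i=e^{\phi_\pm(x_i;t_i)},\qquad
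g_i(z)=\frac{1+t_iu_iz}{1-u_iz}.
\]
We write $[z^d]f$ for the coefficient of $z^d$ in a power series $f$. It is zero
when $d<0$.

\begin{proposition}\label{wick}
Let $\ell=-1$ for the sign $+$, and $\ell=0$ for the sign $-$. For any integers
$m_1,\dots,m_n\ge0$,
\[
\bra\ell a_{m_n}E_n\cdots a_{m_1}E_1\,a_\lambda^*\ket\ell
=\det\Bigl([z^{\pm(\lambda_j-m_i)}]\,g_1\cdots g_i\Bigr).
\]
\end{proposition}

\begin{proof}
For $f=\sum_{d\ge0}f_dz^d$ put $a_m[f]=\sum_{d\ge0}f_d\,a_{m\pm d}$. Since
$\log g_i=\sum_{q\ge1}\frac{1-(-t_i)^q}{q}(u_iz)^q$, equation \eqref{current}
shows that the commutator of $a_m[f]$ with $\phi_\pm(x_i;t_i)$ is
$a_m[f\log g_i]$. Exponentiating gives $a_m[f]E_i=E_i\,a_m[fg_i]$, and so
\[
a_{m_n}E_n\cdots a_{m_1}E_1
=E_n\cdots E_1\cdot a_{m_n}[g_1\cdots g_n]\cdots a_{m_2}[g_1g_2]\,a_{m_1}[g_1].
\]
The factor $E_n\cdots E_1$ drops out of the bra-ket by \eqref{current}. For the
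sign $-$, it fixes $\bra0$. For the sign $+$, it fixes $\ket{-1}$, and the
vector to its right is a multiple of $\ket{-1}$: the $n$ annihilation operators
involve only indices $\ge0$, so each must remove one of the $n$ factors of
$a_\lambda^*$. Now apply \eqref{orth} and multilinearity.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{pf}
For any positive integers $d_1,\dots,d_n$,
\[
\det\Bigl([z^{d_j}]\,g_1\cdots g_i\Bigr)
=\prod_{i=1}^n(1+t_i)\prod_{i<j}\frac{u_j+t_iu_i}{u_j-u_i}\cdot
\det\bigl(u_i^{d_j}\bigr).
\]
\end{lemma}

\begin{proof}
The rational function $g_1\cdots g_i$ is finite at $z=\infty$, and its poles
$1/u_1,\dots,1/u_i$ are simple. So, over the field of rational functions in the
$u$'s and $t$'s,
\begin{equation}\label{partial}
g_1\cdots g_i=c_{i0}+\sum_{p=1}^i\frac{c_{ip}}{1-u_pz}.
\end{equation}
As $d_j>0$, the coefficient of $z^{d_j}$ is $\sum_{p=1}^ic_{ip}u_p^{d_j}$. Our
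matrix is therefore the lower triangular matrix $(c_{ip})_{1\le i,p\le n}$ times
$(u_p^{d_j})$. To find the diagonal entries, take $i=j$ in \eqref{partial},
multiply by $1-u_jz$, and set $z=1/u_j$:
\[
c_{jj}=(1+t_j)\prod_{i=1}^{j-1}g_i(1/u_j)
=(1+t_j)\prod_{i=1}^{j-1}\frac{u_j+t_iu_i}{u_j-u_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
In Proposition~\ref{wick} take $(x_1,t_1)=(x,t)$ and $t_2=\dots=t_n=-1$, so that
$E_i=1$ and $g_i=1$ for $i\ge2$. We have $[z^d]g_1=w(d)u_1^d$, where $w(d)$ is
$0$, $1$ or $1+t$ according as $d$ is negative, zero or positive. Put
$D(\alpha;\beta)=\det\bigl(w(\alpha_i-\beta_j)\bigr)$. The choices $m=(\mu,0)$
and $m=(k,\mu)$ give, using \eqref{shift} in the first case,
\begin{align*}
\bra\mu e^{\phi_+(x;t)}a_0\ket\lambda
&=(-1)^nx^{|\lambda|-|\mu|}\,D\bigl(\lambda;(\mu,0)\bigr),\\
\bra\mu a_ke^{\phi_-(x;t)}\ket\lambda
&=x^{|\lambda|-|\mu|-k}\,D\bigl((k,\mu);\lambda\bigr).
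\end{align*}
If $\mu_1\ge k$, then $\mu$ does not interleave $\lambda$, and the second
determinant vanishes because its first two rows are equal. So we need only
evaluate $D(\alpha;\beta)$ for strictly decreasing $\alpha$ and $\beta$. With
$\alpha_{n+1}=-\infty$, we claim that
$D(\alpha;\beta)=\epsilon_1\cdots\epsilon_n$, where
\[
\epsilon_i=w(\alpha_i-\beta_i)-w(\alpha_{i+1}-\beta_i)=
\begin{cases}
1&\text{if }\beta_i=\alpha_i,\\
1+t&\text{if }\alpha_i>\beta_i>\alpha_{i+1},\\
t&\text{if }\beta_i=\alpha_{i+1},\\
0&\text{otherwise.}
\end{cases}
\]
This is clear for $n=1$. For $n>1$, subtract the second row from the first,
making the corner entry $\epsilon_1$. If $\beta_1>\alpha_2$, the rest of the
first column is zero. If $\beta_1\le\alpha_2$, the rest of the first row is
zero, each entry being $(1+t)-(1+t)$. Either way $D(\alpha;\beta)$ is
$\epsilon_1$ times the determinant with $\alpha_1$ and $\beta_1$ deleted, and
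the claim follows by induction.

Both determinants therefore vanish unless $\mu$ interleaves $\lambda$. When it
does, the first has $l$ factors equal to $1$ and $r$ equal to $t$, while the
second has $r$ factors equal to $1$ and $l$ equal to $t$. The other $n-l-r$
factors equal $1+t$. Finally, $s=n-1-l$, so $n-l-r=s-r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
For $Z_-$, apply Proposition~\ref{wick} with every $m_i=\lambda_1+1$, and then
Lemma~\ref{pf} with $u_i=x_i^{-1}$ and $d_j=\lambda_1+1-\lambda_j$:
\[
Z_-=\prod_{i=1}^n(1+t_i)\prod_{i<j}\frac{x_i+t_ix_j}{x_i-x_j}\cdot
\det\bigl(x_i^{\lambda_j-\lambda_1-1}\bigr).
\]
By \eqref{schur} this is the stated value.

For $Z_+$, equation \eqref{shift} gives
$Z_+=(-1)^n\bra{-1}a_0E_1\cdots a_0E_n\,a_\lambda^*\ket{-1}$. Apply
Proposition~\ref{wick} with every $m_i=0$, and Lemma~\ref{pf} with
$d_j=\lambda_j$, to the pairs $(x_i,t_i)$ listed in reverse order:
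\[
Z_+=(-1)^n\prod_{i=1}^n(1+t_i)\prod_{i<j}\frac{x_i+t_jx_j}{x_i-x_j}\cdot
\det\bigl(x_{n+1-i}^{\lambda_j}\bigr).
\]
Reversing the rows changes the sign $(-1)^n$ to
$(-1)^{n+\binom n2}=\prod_{i=1}^n(-1)^i$, and \eqref{schur} again gives the
stated value.
\end{proof}

\end{document}
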